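\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Grig}{\mathcal{G}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\Voro}{\mathcal{V}}
\newcommand{\Tree}{\mathcal{T}}

\title{An explicit SFT cover for actions of the first Grigorchuk group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grigorchuk and Salo proved that the action of the first Grigorchuk group $\Grig$ on the subshift of Lysenok's substitution is conjugate to a proper sofic shift on $\Grig$. Their SFT cover comes from a simulation theorem for effective actions. We give an elementary proof, in which the cover is written down by hand and no computation is simulated. We also recover their results on the system of Schreier graphs and on the boundary of the binary tree.
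\end{abstract}

\section{Introduction}

\subsection{Sofic shifts on the Grigorchuk group}

A subshift on a group is of finite type (an SFT) if finitely many local rules define it, and sofic if it is a factor of an SFT. A sofic shift which is not itself of finite type is called proper.

The first Grigorchuk group $\Grig$ \cite{Gr80} is defined by its action on the boundary $\Tree$ of the binary rooted tree. The orbits of this action look like labeled lines, and this leads to two further systems. Vorobets \cite{Vo12} considered a space $\Voro$ of such lines with a marked vertex. Matte Bon \cite{Bo15} used oriented lines, which form a $\Z$-subshift $\Sub$. In both cases $\Grig$ acts by moving the marked vertex. The three systems are compared in \cite{GrLeNa17}. Grigorchuk and Salo \cite{GrSa25} showed that all of them are factors of SFTs on $\Grig$, and that none of them is an SFT.

\subsection{Simulation and tilings}

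The argument in \cite{GrSa25}, which is the only one we know of, passes to a finite-index subgroup of $\Grig$ that is a direct product and cuts $\Sub$ into four pieces. Each piece is covered using Barbieri's simulation theorem for products of three groups \cite{Ba19}, and the covers are then united and carried back to $\Grig$. Barbieri's theorem rests in turn on the realization of all effective $\Z$-subshifts by planar tilings \cite{AuSa13,DuRoSh10}, and on Seward's theorem on translation-like actions \cite{Se14}. Grigorchuk and Salo point out how complicated the resulting covers are, and ask for nicer ones \cite[Question~1]{GrSa25}.

We use none of these theorems, and we never leave the group $\Grig$. The proof has two steps. First we describe a set of square tiles whose tilings spell a point of $\Sub$ along each row, in such a way that \emph{a single column determines this point}. Then we lay the tiles on $\Grig$, using the generators as horizontal steps and finitely many conjugates of the generator $d$ as vertical steps. The danger is that different horizontal paths in the group might spell different points of $\Sub$. They cannot, because they carry the same columns.

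Several of the ideas come from earlier work. The dyadic hierarchy of our tilings is in the tradition of Robinson \cite{Ro71}. Drawing grids in a group along commuting directions is due to Jeandel \cite{Je15}. Storing a whole point along directions that act trivially on it is the principle behind \cite{BaSa19,Ba19}. That elements supported on another subtree supply such directions for $\Sub$ was observed in \cite{GrSa25}. Our proof of properness is a shortened form of the one in \cite{GrSa25}, with the same periodic points and the same mirror symmetry.

\subsection{Results}

We reprove the following three statements of \cite{GrSa25}, the first being its main theorem.

\begin{theorem}
\label{thm:Main}
Up to topological conjugacy, $(\Grig,\Sub)$ is a sofic shift on $\Grig$, and it is not an SFT.
\end{theorem}

\begin{theorem}
\label{thm:Voro}
Up to topological conjugacy, $(\Grig,\Voro)$ is a sofic shift on $\Grig$, and it is not an SFT.
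\end{theorem}

\begin{corollary}
\label{cor:Tree}
Some SFT on $\Grig$ factors onto $(\Grig,\Tree)$.
\end{corollary}

Apart from textbook facts, the only result we take from the literature is that the action of $\Grig$ on $\Sub$ is well defined, which is needed to state Theorem~\ref{thm:Main}.

\subsection{Structure of the paper}

Sections~\ref{sec:Prelim} and~\ref{sec:Group} fix notation and present $(\Grig,\Sub)$ as a subshift. The tiles are constructed in Section~\ref{sec:Tiles} and placed on the group in Section~\ref{sec:Sofic}. Section~\ref{sec:NotSFT} proves properness, which completes Theorem~\ref{thm:Main}. The other two statements are deduced in Section~\ref{sec:Factors}.

\section{Preliminaries}
\label{sec:Prelim}

For a finite alphabet $A$, a group $G$ acts on $A^G$ by $(gz)(g')=z(g'g)$. A \emph{subshift} is a closed invariant subset. It is an \emph{SFT} if, for some finite $F\subset G$, it consists of all $z$ such that every pattern $(gz)|_F$ lies in a prescribed subset of $A^F$. This property is invariant under conjugacy. A \emph{factor map} is a continuous equivariant surjection, and its domain is a \emph{cover} of its image. On $A^\Z$ we write $(\sigma x)_i=x_{i+1}$.

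The symbol $\Z_2$ stands for the $2$-adic integers and $v$ for the $2$-adic valuation, with $v(0)=\infty$.

\section{The group $\Grig$ and the system $(\Grig,\Sub)$}
\label{sec:Group}

\subsection{The action on the tree}

Let $\Tree=\{0,1\}^\N$. Write $(g_0,g_1)$ for the map which keeps the first digit $e$ of a sequence and applies $g_e$ to the rest. The group $\Grig$ is generated by the involution $a$ which flips the first digit, and the involutions
\[ b=(a,c),\qquad c=(a,d),\qquad d=(1,b). \]
As $b=cd$, the elements $a,c,d$ already generate. We write $g(e)$ for the action of $g$ on a first digit $e\in\{0,1\}$. From $(ad)^2=(b,b)$ and $(ac)^2=(da,ad)$ we get $(ac)^8=1$, so the subgroup $K=\langle a,c\rangle$ is finite.

\subsection{The action on sequences}

Put $\lambda(0)=a$, and for $n\geq1$ put $\lambda(n)=D,C,B$ according as $n\equiv1,2,0 \pmod 3$. Let $w_1=a$ and $w_{n+1}=w_n\lambda(n)w_n$. Then $\Sub\subset\{a,B,C,D\}^\Z$ is the smallest subshift in which all the words $w_n$ occur.

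A \emph{name} is a two-letter word containing exactly one $a$. A sequence $x$ is \emph{alternating} if each $x_{i-1}x_i$ is a name, and \emph{the name of $x$} is then $x_{-1}x_0$. We picture the origin between these two letters. A generator $s$ makes the origin jump over an adjacent letter from the set $J_s$, where
\[ J_a=\{a\},\quad J_b=\{C,D\},\quad J_c=\{B,D\},\quad J_d=\{B,C\}. \]
That is, for alternating $x$,
\begin{equation}
\label{eq:Jump}
sx=\sigma^{\epsilon(s,\,x_{-1}x_0)}x,\qquad
\epsilon(s,\alpha\beta)=
\begin{cases}
1 & \text{if } \beta\in J_s,\\
-1 & \text{if } \alpha\in J_s,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
On $\Sub$ these four maps extend to an action of $\Grig$ \cite[Proposition~3.7]{Bo15}. This is the system $(\Grig,\Sub)$, with the lettering of \cite{GrSa25}.

The next lemma is the familiar Toeplitz description of $\Sub$, compare \cite{Vo10}.

\begin{lemma}
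\label{lem:Phase}
An alternating sequence $x$ lies in $\Sub$ if and only if there is $t\in\Z_2$ such that $x_i=\lambda(v(i+t))$ whenever $i+t\neq0$. This $t$ is unique and depends continuously on $x$.
\end{lemma}

\begin{proof}
The pairs $(x,t)$ as in the statement form a compact set, so the sequences $x$ form a subshift $X$. Since $w_n=\lambda(v(1))\cdots\lambda(v(2^n-1))$, each $x\in X$ consists of copies of $w_n$ separated by single capital letters. Hence $\Sub\subset X$. It also follows that each subword of $x$ lies in some $w_n\alpha w_n$ with $\alpha$ a capital letter. This word occurs in $w_{m+1}$ when $m\geq n$ and $\lambda(m)=\alpha$, so $X\subset\Sub$.

If $v(t'-t)=n<\infty$, choose $i$ with $v(i+t)=n+1$. Then $v(i+t')=n$, and $\lambda(n)\neq\lambda(n+1)$. So $t$ is unique. The map $x\mapsto t$ is continuous because its graph is compact.
\end{proof}

We call $t$ the \emph{phase} of $x$. The shift adds $1$ to the phase, so $\Sub$ contains no periodic sequence.

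Choose for each letter a generator that jumps over it:
\[ \rho(a)=a,\qquad \rho(B)=\rho(D)=c,\qquad \rho(C)=d. \]
Then
\begin{equation}
\label{eq:Shift}
\rho(x_0)x=\sigma x,\qquad \rho(x_{-1})x=\sigma^{-1}x.
\end{equation}
In particular all $\Grig$-orbits in $\Sub$ are infinite. Let $\theta(x)$ be the configuration on $\Grig$ whose symbol at $g$ is the name of $gx$.

\begin{lemma}
\label{lem:Subshift}
The map $\theta$ is a conjugacy from $(\Grig,\Sub)$ onto a subshift.
\end{lemma}

\begin{proof}
The map is continuous and equivariant. If $\theta(x)=\theta(y)$, then $x$ and $y$ have the same name, so $\theta(\sigma^{\pm1}x)=\theta(\sigma^{\pm1}y)$ by \eqref{eq:Shift}. By induction $\sigma^ix$ and $\sigma^iy$ have the same name for all $i$, so $x=y$.
\end{proof}

\section{A tile set for $\Sub$}
\label{sec:Tiles}

Think of the columns and rows of $\Z^2$ as the threads of a fabric. We call both of them \emph{lines}, and orient them upwards and rightwards. In the fabric we have in mind, successive columns have levels $0,2,0,4,0,2,0,6,\ldots$ and spell $aDaCaDaB\ldots$, while successive rows have levels $1,3,1,5,1,3,1,7,\ldots$. At each crossing the line of higher level lies on top, and the crossing is marked if the two levels differ by one. The tiles will know the levels only modulo $3$.

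\subsection{The tiles}

Between two consecutive crossings a line has a \emph{state}. This consists of a \emph{color} and a \emph{memory} in $\Z/3\Z$, and a \emph{parity} and a \emph{flag} in $\{0,1\}$.

A \emph{tile} describes one crossing. It carries a name $\alpha\beta$, declares one of the two lines \emph{upper} and the other \emph{lower}, declares the crossing \emph{plain} or \emph{marked}, and lists the states of both lines before and after the crossing. Let $Q$ be the finite set of tiles satisfying these conditions.
\begin{itemize}
\item[(T1)] Both lines keep their colors. The upper line keeps its memory and parity.
\item[(T2)] At a plain crossing, the parity of the lower line goes from $0$ to $1$, and its memory, both before and after, equals the color of the upper line. The upper line keeps its flag.
\item[(T3)] At a marked crossing whose lower line has color $\kappa$, the parity of the lower line goes from $1$ to $0$, and its memory equals $\kappa$ before or after (or both). The upper line has color $\kappa+1$, and its flag goes from $0$ to $1$.
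\item[(T4)] The column has color $0,0,1,2$ according as $\beta=a,B,C,D$. If $\beta=a$, the column is the lower line.
\end{itemize}
Thus (T4) gives the letter $\lambda(n)$ the color $2n \bmod 3$, and a capital letter is determined by its color.

A tile $q'$ \emph{fits to the right} of $q$ if the row leaves $q$ and enters $q'$ in the same state, and the name of $q'$ begins with the last letter of the name of $q$. It \emph{fits on top} of $q$ if the column leaves $q$ and enters $q'$ in the same state, and the two names are equal. A \emph{tiling} is a map $\omega:\Z^2\to Q$ in which adjacent tiles fit. For a tiling there is an alternating sequence $x=\pi(\omega)$ such that $\omega(i,j)$ has name $x_{i-1}x_i$ for all $i,j$.

An \emph{underpass} of a line is a crossing at which it is lower. In any tiling, a line $\ell$ of color $\kappa$ has the following three properties.
\begin{itemize}
\item[(W1)] Its underpasses are alternately marked and plain. The upper line has color $\kappa+1$ at each marked one, and color $\kappa$ at one or both of any two successive plain ones.
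\item[(W2)] Between two marked crossings at which $\ell$ is upper, $\ell$ has an underpass.
\item[(W3)] The state of $\ell$ determines, for the nearest underpass in either direction, whether it is marked and the color of its upper line.
\end{itemize}
Indeed, parity and memory change only at underpasses. The parity therefore records which kind of underpass comes next, and the memory records the upper color at the adjacent plain underpass. With (T3), this gives (W1) and (W3). For (W2), the flag must return from $1$ to $0$, and it can do so only at an underpass.

\subsection{The hierarchy lemma}

\begin{lemma}
\label{lem:Hierarchy}
In every tiling there are sets of lines $E_k\subset M_k$, for $k\geq0$, as follows. The set $M_0$ consists of all columns, $M_1$ of all rows, and $M_{k+2}=M_k\setminus E_k$. The set $E_k$ consists of every second line of $M_k$. Each line of $E_k$ has color $k \bmod 3$, passes under exactly the lines of $M_{k+1}$, and has its marked underpasses exactly at the lines of $E_{k+1}$.
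\end{lemma}

\begin{proof}
Let $E_0$ be the set of columns $i$ with $\pi(\omega)_i=a$. By (T4) they have color $0$ and pass under all rows.

Suppose that $E_0,\ldots,E_k$ have been found, and let $\ell\in E_k$. Split $M_{k+1}$ into its two classes of alternate lines. By (W1), the marked underpasses of $\ell$ occur at one class, all of whose lines have color $k+1$, while the other class contains lines of color $k$. So the first class can be recognized from the colors of $M_{k+1}$ alone, and does not depend on $\ell$. Call it $E_{k+1}$.

A line $\ell'\in E_{k+1}$ belongs to $M_{k+1},M_{k-1},\ldots$, so it passes over all lines of $E_k,E_{k-2},\ldots$. Hence it can only pass under lines of $M_{k+2}$. Its crossings with $E_k$ are all marked, so by (W2) it has an underpass between any two consecutive lines of $E_k$. As the lines of $E_k$ and $M_{k+2}$ alternate, $\ell'$ passes under every line of $M_{k+2}$.
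\end{proof}

\begin{lemma}
\label{lem:Image}
The set of sequences $\pi(\omega)$, for $\omega$ a tiling, is $\Sub$.
\end{lemma}

\begin{proof}
Given a tiling, the sets $M_{2n}$ are nested residue classes modulo $2^n$. So for some $t\in\Z_2$ we have $E_{2n}=\{i : v(i+t)=n\}$ for all $n$. The columns of $E_{2n}$ have color $2n$, and carry the letter $a$ exactly when $n=0$. Thus they carry $\lambda(n)$, and $\pi(\omega)$ is a point of $\Sub$ with phase $t$.

Conversely, fix $t\in\Z_2\setminus\Z$. Give column $i$ the letter $\lambda(v(i+t))$ and the level $2v(i+t)$, and give row $j$ the level $2v(j+t)+1$. Color each line by its level modulo $3$. Let the line of higher level be upper at each crossing, and mark the crossings where the levels differ by one. A line of level $k$ then passes under lines whose levels repeat the pattern
\[ k+1,\quad k+3,\quad k+1,\quad \text{at least } k+5. \]
Let its parity be $1$ exactly when the next underpass is marked. Of the previous and the next underpass exactly one is plain; let the memory be the upper color there. Let the flag be $1$ exactly when the line has passed over a line of level $k-1$ since its last underpass.

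Conditions (T1), (T2) and (T4) hold by construction. In (T3), the condition on the memory holds because $k+3\equiv k \pmod 3$. The condition on the flag holds because two lines of the same level always have a parallel line of higher level between them. So we have a tiling, and its sequence contains every $w_n$. The image of $\pi$ is closed and $\sigma$-invariant, so it contains $\Sub$.
\end{proof}

\subsection{The column lemma}

\begin{lemma}
\label{lem:Column}
If two tilings satisfy $\omega(0,j)=\omega'(0,j)$ for all $j$, then $\pi(\omega)=\pi(\omega')$.
\end{lemma}

\begin{proof}
Each row has the same state between columns $0$ and $1$ in the two tilings, and in particular the same color. We first show that the tilings have the same sets $E_k$. The name in column $0$ determines $E_0$. Suppose $E_0,\ldots,E_k$ agree, so that $M_{k+1}$ agrees too. If $k$ is even, then $E_{k+1}$ is determined by the colors of the rows, as we saw in the proof of Lemma~\ref{lem:Hierarchy}. If $k$ is odd, take a row in $E_k$. By (W3), its state tells whether the first positive column of $M_{k+1}$ lies in $E_{k+1}$, and this determines $E_{k+1}$.

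Hence $\pi(\omega)$ and $\pi(\omega')$ have the same phase $t$. They can differ only if $i=-t$ is an integer, and then only in the capital letter at $i$. In that case choose $n\geq1$ with $2^n>|i|$. A row in $E_{2n-1}$ passes under exactly the columns $i+2^n\Z$. Seen from between columns $0$ and $1$, its nearest underpass in one of the two directions is at column $i$. By (W3) that column has the same color in both tilings, and so the same letter.
\end{proof}

\section{The system $(\Grig,\Sub)$ has an SFT cover}
\label{sec:Sofic}

\subsection{The local rules}

For $e\in\{0,1\}$ consider the finite set of involutions
\[ T_e=\{k^{-1}dk : k\in K,\ k(e)=1\}. \]
The element $d\in T_1$ moves only those points of $\Tree$ that begin with $1$. So the elements of $T_e$ move only points that begin with $e$, and in particular $d$ commutes with $T_0$. Therefore
\begin{equation}
\label{eq:Conj}
sT_es=T_{s(e)}\qquad\text{if } s\in\{a,c\}, \text{ or if } s=d \text{ and } e=0.
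\end{equation}

Our configurations $z=(q,e,h)$ assign to each $g\in\Grig$ a tile $q(g)\in Q$, a digit $e(g)\in\{0,1\}$ and a height $h(g)\in\Z/3\Z$. We use the following terms relative to $z$.
\begin{itemize}
\item The \emph{name of $g$} is the name $\alpha\beta$ of $q(g)$. We put $L(g)=\rho(\alpha)g$ and $R(g)=\rho(\beta)g$.
\item A generator $s\in\{a,c,d\}$ is \emph{horizontal at $g$} unless $s=d$ and $e(g)=1$.
\item The \emph{vertical neighbors} of $g$ are the elements $\tau g$ with $\tau\in T_{e(g)}$. Such a neighbor is \emph{above} $g$ if its height is $h(g)+1$, and \emph{below} $g$ if its height is $h(g)-1$.
\end{itemize}
Let $Z$ be the SFT given by the following rules, imposed at every $g\in\Grig$.
\begin{itemize}
\item[(Z1)] We have $e(sg)=s(e(g))$ for $s\in\{a,c,d\}$. If $e(g)=1$, the name of $g$ contains $D$.
\item[(Z2)] The tile $q(R(g))$ fits to the right of $q(g)$, and $q(g)$ fits to the right of $q(L(g))$.
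\item[(Z3)] All vertical neighbors of $g$ have the same name as $g$. At least one is above $g$ and at least one is below. If $g'$ is above $g$, then $q(g')$ fits on top of $q(g)$.
\item[(Z4)] If $s$ is horizontal at $g$ and $g$ has name $\alpha\beta$, then $h(sg)=h(g)$, and $q(sg)$ equals $q(L(g))$, $q(g)$ or $q(R(g))$ according as $\epsilon(s,\alpha\beta)$ is $-1$, $0$ or $1$.
\end{itemize}

Rule (Z1) has two immediate consequences. First, $e(g'g)=g'(e(g))$ for all $g,g'$. So vertical neighbors have the same digit, and being vertical neighbors is a symmetric relation. Second, the generators used by $L$ and $R$ at $g$ are horizontal at $g$, since $d$ is used only when the name contains $C$.

\subsection{The factor map}

Fix $z\in Z$. If $g$ has name $\alpha\beta$, then by (Z2) the name of $R(g)$ begins with $\beta$, so $L(R(g))=\rho(\beta)^2g=g$. Likewise $R(L(g))=g$, so $L=R^{-1}$. Let $\Phi_z(g)$ be the sequence whose $i$th letter is the last letter of the name of $R^i(g)$. It is alternating and has the same name as $g$.

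\begin{lemma}
\label{lem:Sound}
For all $g\in\Grig$ and $s\in\{a,c,d\}$ we have $\Phi_z(g)\in\Sub$ and $\Phi_z(sg)=s\Phi_z(g)$.
\end{lemma}

\begin{proof}
Let $g'=\tau g$ be a vertical neighbor of $g$, and let $s$ be horizontal at $g$, hence also at $g'$. Then $sg'=(s\tau s)sg$ is a vertical neighbor of $sg$ by \eqref{eq:Conj}, and the difference of heights is unchanged by (Z4). Since $g$ and $g'$ have the same name, $R$ multiplies both by the same horizontal generator, and so does $L$. Thus $R^i(g')$ is a vertical neighbor of $R^i(g)$ for every $i\in\Z$, again with the same difference of heights. In particular
\begin{equation}
\label{eq:Vertical}
\Phi_z(g')=\Phi_z(g).
\end{equation}

Call $(g_j)_{j\in\Z}$ a \emph{chain} if each $g_{j+1}$ is above $g_j$; repetitions are allowed. By (Z3) there is a chain with $g_0=g$. By the previous paragraph $(R^i(g_j))_j$ is a chain for every $i$. So by (Z2) and (Z3),
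\[ \omega(i,j)=q(R^i(g_j)) \]
is a tiling. Hence $\Phi_z(g)=\pi(\omega)\in\Sub$ by Lemma~\ref{lem:Image}.

Suppose $s$ is horizontal at $g$. Then $(sg_j)_j$ is also a chain, and in the same way it gives a tiling $\omega'$ with $\pi(\omega')=\Phi_z(sg)$. All the $g_j$ have the same name $\alpha\beta$. Writing $\epsilon=\epsilon(s,\alpha\beta)$, rule (Z4) says that
\[ \omega'(0,j)=q(sg_j)=q(R^\epsilon(g_j))=\omega(\epsilon,j)\qquad\text{for all } j. \]
Lemma~\ref{lem:Column}, applied to $\omega'$ and a translate of $\omega$, gives $\Phi_z(sg)=\sigma^\epsilon\Phi_z(g)=s\Phi_z(g)$.

In the remaining case $s=d$ and $e(g)=1$. Then $dg$ is a vertical neighbor of $g$, so $\Phi_z(dg)=\Phi_z(g)$ by \eqref{eq:Vertical}. Also $d$ fixes $\Phi_z(g)$, whose name contains $D$ by (Z1).
\end{proof}

\begin{lemma}
\label{lem:Cover}
The map $z\mapsto\Phi_z(1)$ is a factor map from $Z$ onto $(\Grig,\Sub)$.
\end{lemma}

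\begin{proof}
Each letter of $\Phi_z(1)$ depends on finitely many symbols of $z$, and $\Phi_{sz}(1)=\Phi_z(s)=s\Phi_z(1)$ for $s\in\{a,c,d\}$. It remains to find a preimage of a given $x\in\Sub$.

Let $t$ be the phase of $x$. Since $x$ is not periodic, the formula $gx=\sigma^{n(g)}x$ defines an integer $n(g)$. This will be the horizontal coordinate of $g$. Put $e(g)=1$ if $n(g)+t\equiv2$ or $3 \pmod 4$, and $e(g)=0$ otherwise. In the first case the name of $gx$ contains $\lambda(1)=D$. A jump over $a$ changes the residue of $n(g)+t$ by $1\leftrightarrow2$ or $3\leftrightarrow0$, and a jump over a capital letter changes it by $0\leftrightarrow1$ or $2\leftrightarrow3$. So $e(sg)=s(e(g))$ for each generator $s$, and thus $e(g)=g(e(1))$. It follows that
\begin{equation}
\label{eq:Digit}
e(ga)=1-e(g),\qquad\text{and}\qquad dgx=gx \text{ whenever } e(g)=1.
\end{equation}

For the vertical coordinate we follow the second point $ax$. Divide $\Z$ into finite \emph{blocks} by cutting between $i$ and $i+1$ whenever $x_i=C$, and number the blocks consecutively by integers. Together, $a$ and $c$ jump over all letters except $C$. Hence $\{n(kg) : k\in K\}$ is exactly the block containing $n(g)$. Let $H(g)$ be the number of the block containing $n(ga)$, so that $H(kg)=H(g)$ for $k\in K$. We check three facts.

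\emph{Horizontal generators preserve $H$.} For $a$ and $c$ this was just noted. If $d$ is horizontal at $g$, then $e(ga)=1$, so $d$ fixes $gax$ by \eqref{eq:Digit}.

\emph{Vertical steps preserve $n$ and change $H$ by at most one.} Let $\tau=k^{-1}dk\in T_{e(g)}$, where $k\in K$ and $e(kg)=1$. Then $d$ fixes $kgx$, so $n(\tau g)=n(g)$. Moreover $H(\tau g)=H(dkg)$ differs by at most one from $H(kg)=H(g)$.

\emph{Both changes $+1$ and $-1$ occur at every $g$.} Choose $k\in K$ so that $n(kga)$ is the right, respectively left, end of its block. The name of $kgax$ is then $aC$, respectively $Ca$. Hence $e(kga)=0$, so $e(kg)=1$ and $\tau=k^{-1}dk$ lies in $T_{e(g)}$. Since $d$ jumps over $C$, we get $H(\tau g)=H(g)+1$, respectively $H(g)-1$.

By Lemma~\ref{lem:Image} there is a tiling $\omega$ with $\pi(\omega)=x$. Put
\[ q(g)=\omega(n(g),H(g)),\qquad h(g)=H(g)\bmod 3. \]
The name of $g$ is then the name of $gx$. So (Z1) holds, and $n(R(g))=n(g)+1$ and $n(L(g))=n(g)-1$ by \eqref{eq:Shift}. The first fact and \eqref{eq:Jump} now give (Z2) and (Z4), and the other two facts give (Z3). Thus $z=(q,e,h)\in Z$. Finally $n(R^i(1))=i$, so $\Phi_z(1)=x$.
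\end{proof}

\section{The system $(\Grig,\Sub)$ is not of finite type}
\label{sec:NotSFT}

As in \cite{GrSa25}, we approximate $\Sub$ by periodic sequences on which $\Grig$ still acts.

\begin{lemma}
\label{lem:Periodic}
For every finite $F\subset\Grig$ there is a configuration on $\Grig$ which has a finite orbit, and all of whose patterns of shape $F$ occur in $\theta(\Sub)$.
\end{lemma}

\begin{proof}
Let $p=2^n$ with $n\geq1$, and let $y_i=\lambda(\min(v(i),n))$. This alternating sequence has period $p$ and satisfies $y_{-i}=y_i$. Outside $2p\Z$ it agrees with a point $x\in\Sub$ of phase $0$. We claim that \eqref{eq:Jump} defines an action of $\Grig$ on the finitely many shifts of $y$. As the generators are involutions, it suffices to show that a word $u$ in the generators which is trivial in $\Grig$ fixes each of these shifts.

For a generator $s$ put $s_y(i)=i+\epsilon(s,y_{i-1}y_i)$, so that $s\sigma^iy=\sigma^{s_y(i)}y$. Define $u_y$ by composition, and define $s_x$ and $u_x$ likewise. Then $u_x$ is the identity, because $x$ is not periodic.

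Write $i\sim j$ if $j\equiv i$ or $j\equiv1-i \pmod{4p}$. The map $s_y$ commutes with $i\mapsto i+p$ and with $i\mapsto1-i$, so it preserves this equivalence relation. Also $s_y(i)\sim s_x(i)$ for all $i$. Indeed, these two integers can differ only if $s\neq a$ and $i\in\{m,m+1\}$ with $m\in2p\Z$. In that case both lie in $\{m,m+1\}$, and $m\sim m+1$. By induction on the length of a word, $u_y(i)\sim u_x(i)=i$ for all $i$.

Suppose $u_y(i)\not\equiv i \pmod{4p}$. Since $u_y(i+p)=u_y(i)+p$, the same holds with $i+p$ in place of $i$. Therefore
\[ u_y(i)\equiv1-i\qquad\text{and}\qquad u_y(i)+p\equiv1-i-p \pmod{4p}, \]
which gives the contradiction $2p\equiv0 \pmod{4p}$. So $u$ fixes every $\sigma^iy$, and the claim is proved.

The configuration $\theta(y)$, whose symbol at $g$ is the name of $gy$, is thus well defined and has a finite orbit. Let $r$ bound the word lengths of the elements of $F$. Each pattern of shape $F$ in $\theta(y)$ is determined through \eqref{eq:Jump} by a subword of $y$ of length $2r+2$. If $p\geq2r+2$, this subword occurs in $y_{[1,2p-1]}=x_{[1,2p-1]}$, so the pattern occurs in $\theta(\Sub)$.
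\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemmas~\ref{lem:Subshift} and~\ref{lem:Cover}, $(\Grig,\Sub)$ is conjugate to the sofic shift $\theta(\Sub)$. If $\theta(\Sub)$ were an SFT, it would contain a finite orbit by Lemma~\ref{lem:Periodic}. But all $\Grig$-orbits in $\Sub$ are infinite.
\end{proof}

\section{The systems $(\Grig,\Voro)$ and $(\Grig,\Tree)$}
\label{sec:Factors}

The reversal $f(x)_i=x_{-1-i}$ preserves $\Sub$, commutes with the action of $\Grig$, and reverses names. Following \cite{GrSa25}, we take $\Voro$ to be the quotient of $\Sub$ by $f$.

\begin{proof}[Proof of Theorem~\ref{thm:Voro}]
Let $\bar\theta(x)$ be obtained from $\theta(x)$ by erasing the $a$ from every name. Clearly $\bar\theta(f(x))=\bar\theta(x)$. Conversely, let $\bar\theta(x)=\bar\theta(y)$. Replacing $y$ by $f(y)$ if necessary, we may assume that $x$ and $y$ have the same name. If $gx$ and $gy$ have the same name, then a generator $s$ shifts them by the same amount. So the names of $sgx$ and $sgy$ have their $a$ on the same side, and are therefore equal. Thus $\theta(x)=\theta(y)$ and $x=y$.

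It follows that $(\Grig,\Voro)$ is conjugate to the subshift $\bar\theta(\Sub)$, which is a factor of $Z$. Its orbits are infinite, because $\bar\theta$ has finite fibers. Erasing the letters $a$ in the configurations of Lemma~\ref{lem:Periodic} now shows that it is not an SFT.
\end{proof}

The map onto $\Tree$ is the well-known Gray code, see \cite[Section~10.3]{BaGrSu03} and \cite{Bo15}.

\begin{proof}[Proof of Corollary~\ref{cor:Tree}]
For $x\in\Sub$ of phase $t$, let $\gamma(x)_n$ be $1$ if the binary digits number $n$ and $n+1$ of $t-1$ agree, and $0$ otherwise. By Lemma~\ref{lem:Phase}, $\gamma:\Sub\to\Tree$ is continuous and onto. By Lemma~\ref{lem:Cover} it suffices to check that $\gamma$ is equivariant.

Say that the letter $x_i$ has valuation $v(i+t)$. A jump over a letter of valuation $n<\infty$ flips the digits $0,\ldots,n$ of $t-1$, and so flips only the digit $\gamma(x)_n$. This deals with $a$. Let $s\in\{b,c,d\}$. If the capital letter in the name of $x$ has valuation $n+1<\infty$, then $\gamma(x)$ begins with $1^n0$. On such points of $\Tree$, the recursion for $b,c,d$ shows that $s$ flips the next digit if $\lambda(n+1)\in J_s$, and does nothing otherwise. This agrees with the jump. If the valuation is infinite, then $t-1\in\{0,-1\}$ both before and after applying $s$, so $\gamma(sx)=\gamma(x)=111\cdots$, a point fixed by $s$.
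\end{proof}

\end{document}
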